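\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FPHP}{\mathit{FPHP}}
\newcommand{\PM}{\mathit{PM}}
\newcommand{\ee}{\mathrm{e}}

\title{Resolution Lower Bounds for Weak Pigeonhole Principle and\\
Perfect Matching Formulas by Random Edge Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exponential resolution lower bounds of de Rezende, Nordstr\"om, Risse and Sokolov for functional pigeonhole principle and perfect matching formulas over sparse, highly unbalanced expanders. We delete edges independently at random and take a union bound over minimal sets of vertices that cannot be matched. The proof needs no pseudo-width, linear algebra or graph closure. It gives stronger bounds under fewer hypotheses, and it also covers Razborov's bound for dense bipartite graphs as well as sparse random graphs with weakly exponentially many pigeons.
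\end{abstract}

\section{Introduction}

Proof complexity asks how long a refutation of an unsatisfiable CNF formula must be in a given proof system. For resolution, the standard test case is the pigeonhole principle. Lower bounds become harder to prove when there are more pigeons and when each pigeon has fewer holes available. This paper gives an elementary argument that handles both difficulties at once.

Let $G=(U\mathbin{\dot\cup}V,E)$ be a bipartite graph with a set $U$ of $m$ \emph{pigeons} and a set $V$ of $n$ \emph{holes}, and write $N=m+n$. With one variable $x_e$ for each edge $e$, consider the \emph{cover axioms} and \emph{conflict axioms}
\begin{subequations}
\begin{align}
&\textstyle\bigvee_{e\ni w}x_e &&\text{for a vertex } w, \label{eq:cover}\\
&\overline{x}_e\vee\overline{x}_{e'} &&\text{for distinct edges $e,e'$ with a common endpoint.} \label{eq:conflict}
\end{align}
\end{subequations}
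The \emph{functional pigeonhole principle formula} $\FPHP(G)$ consists of all conflict axioms and the cover axioms of the pigeons. Adding the cover axioms of the holes gives the \emph{perfect matching formula} $\PM(G)$. These formulas are called \emph{weak} when $m$ is much larger than $n$.

\subsection{Previous Work}

Haken~\cite{Haken} proved an exponential lower bound for the complete bipartite graph with $m=n+1$. His argument was extended and simplified in~\cite{BT,BP96,BW}, and bounds for constant-degree expanders were obtained in~\cite{BW,IOSS}. These methods give nothing once $m\ge n^2$.

Raz~\cite{Raz} was the first to pass this point for general resolution. Razborov~\cite{Razb01,Razb03,Razb04} then developed the \emph{pseudo-width} method and proved the bound $\exp(\Omega(\delta/\log^2N))$ for graphs of minimum degree $\delta$, also for perfect matching formulas. Sparse graphs with many pigeons were settled by de Rezende, Nordstr\"om, Risse and Sokolov~\cite{dRNRS}. Their proof combines pseudo-width, which involves a filter lemma and a dimension count in a tensor product, with a closure operation on expanders. For perfect matchings it also needs a random partition of the vertices and a procedure for rerouting matchings.

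Two later works are related. Sokolov~\cite{Sokolov} introduced heavy width to treat Nisan--Wigderson generators. Khaniki, Pich and Sokolov~\cite{KPS} gave a constructive pseudo-width argument for the non-functional weak pigeonhole principle, with an adversary guided by random partial multi-matchings. We know of no proof of the theorems of~\cite{dRNRS} other than the original one.

\subsection{Our Results}

We reprove the two main theorems of~\cite{dRNRS} in stronger form. The formal statements are Theorems~\ref{thm:fphp} and~\ref{thm:pm}.

\begin{theorem}[Informal]
If $G$ has left degree at most $\Delta$ and sets of up to $r$ pigeons have boundary expansion $\bigl(1-\frac{\log\alpha}{2\log m}\bigr)\Delta$, then resolution needs length $\exp(\Omega(r/\alpha))$ to refute $\FPHP(G)$.
\end{theorem}

\begin{theorem}[Informal]
Let $\xi=\frac{\log\alpha}{64\log N}$. If the boundary expansion is $(1-2\xi)\Delta$ and all holes have degree at least $r/\xi$, then resolution needs length $\exp\bigl(\Omega\bigl(r/(\alpha^{1/4}\log N)\bigr)\bigr)$ to refute $\PM(G)$.
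\end{theorem}

The exponents in~\cite{dRNRS} are $r\log^2\alpha/(\alpha\log^2m)$ and $r\log^2\alpha/(\alpha\log^2N)$, respectively. Our proof of the second theorem uses only that small sets of vertices span few edges. It therefore also yields Razborov's bound for bipartite graphs and the following statement, which was proved in~\cite{dRNRS} only for quasipolynomial $m$.

\begin{theorem}[Informal]
If $G$ is a random graph with $m>n$ pigeons and left degree at least $\log^2m$, then asymptotically almost surely resolution needs length $\exp(\Omega(n/\log^2m))$ to refute $\PM(G)$.
\end{theorem}

\subsection{Techniques}

A clause $C$ determines a subgraph $E_C$, consisting of the pigeon-to-hole moves that do not satisfy $C$. Let $\mu$ be the size of the smallest set of vertices that cannot be matched in this subgraph. This measure is at most $2$ on axioms, large on the empty clause, and subadditive, so every refutation contains a clause of intermediate measure. The same holds if only the edges of a subgraph $R$ may be used, provided that all small sets can be matched in $R$.

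We choose $R$ by deleting edges independently, and show that a fixed clause is exponentially unlikely to have intermediate measure. Let $\lambda$ be the expected number of isolated vertices in $R\cap E_C$.
\begin{enumerate}
\item If $\lambda$ is large, then almost certainly some vertex is isolated, and $\mu=1$.
\item If $\lambda$ is small, then almost certainly there is no minimal unmatchable set of intermediate size $s$. Such a set must have lost nearly all of its edges, which is not much more likely than that all of its vertices are isolated. The union bound over all sets is therefore comparable to $\lambda^s/s!$, however many pigeons there are.
\end{enumerate}
A union bound over the clauses of the refutation completes the proof.

Several ingredients are borrowed. Random restrictions, subadditive measures and the use of unique neighbours are as in~\cite{BP96,BW}. The sets $E_C$ are the complements of the clause neighbourhoods of~\cite{Razb01,Razb03,dRNRS}. The case distinction on $\lambda$ is modelled on the case distinction on a weight function in the filter lemma of~\cite{Razb03,dRNRS}. The new step is to bound the probability of intermediate measure directly, without passing through any notion of width.

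\subsection{Outline of This Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tools} reduces length lower bounds to two probability estimates. We prove these estimates for $\FPHP(G)$ in Section~\ref{sec:fphp} and for $\PM(G)$ in Section~\ref{sec:pm}. Section~\ref{sec:concl} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary and $\ln$ for the natural logarithm. For nonnegative numbers $a_w$, expanding the power shows that
\begin{equation}\label{eq:sym}
\sum_{|I|=s}\ \prod_{w\in I}a_w\le\frac{1}{s!}\Bigl(\sum_w a_w\Bigr)^s .
\end{equation}

\subsection{Proof Complexity}

A \emph{resolution refutation} of a CNF formula is a sequence of clauses that ends with the empty clause $\bot$. Each clause in it is either an axiom of the formula or the \emph{resolvent} $B_0\vee B_1$ of two earlier clauses $B_0\vee x$ and $B_1\vee\overline x$. Its \emph{length} $L$ is the number of clauses.

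Our bounds have the form $L\ge\frac14\exp(y)$. The factor $\frac14$ is immaterial: if $\bot$ is not an axiom, then $L\ge2$, and so $L^3\ge4L\ge\exp(y)$.

\subsection{Graph Theory}

We assume $m,n\ge2$ and identify subgraphs of $G$ with edge sets $F\subseteq E$. The degree of a vertex $w$ in $F$ is $d_F(w)$, and $\Gamma_F(I)$ is the set of neighbours in $F$ of a vertex set $I$.

The \emph{boundary} $\partial I$ of a set $I\subseteq U$ is the set of holes with exactly one neighbour in $I$ in the graph $G$. For $0<c\le\Delta$, we call $G$ an \emph{$(r,\Delta,c)$-boundary expander} if all pigeons have degree at most $\Delta$ and $|\partial I|\ge c|I|$ for all $I\subseteq U$ with $|I|\le r$. For every such $I$,
\begin{equation}\label{eq:nonboundary}
\text{at most $(\Delta-c)|I|$ edges join $I$ to holes outside $\partial I$.}
\end{equation}

We call $G$ \emph{$(r,k)$-sparse} if, for every $s\le r$, any set of at most $s$ pigeons is joined to any set of at most $s$ holes by at most $ks$ edges.

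In the random graph $\mathcal G(m,n,\Delta)$, each pigeon independently chooses a uniformly random set of $\Delta$ holes as its neighbours. \emph{Asymptotically almost surely} means with probability tending to $1$ as $n\to\infty$.

\section{Two Tools for Length Lower Bounds}\label{sec:tools}

We treat both formulas together. Let $W$ be the set of vertices that have a cover axiom, so that $W=U$ for $\FPHP(G)$ and $W=U\cup V$ for $\PM(G)$.

\subsection{A Subadditive Measure}

\begin{definition}[Obstruction]
Let $H\subseteq E$. A set $I\subseteq W$ is \emph{matchable} in $H$ if some matching contained in $H$ covers every vertex of $I$. An \emph{obstruction} in $H$ is an inclusion-minimal subset of $W$ that is not matchable in $H$. We let $\mu(H)$ be the least size of an obstruction in $H$, or $\infty$ if there is none.
\end{definition}

In particular, $\mu(H)=1$ if and only if some vertex of $W$ is isolated in $H$.

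An edge $e$ \emph{satisfies} a clause $C$ if $C$ contains $x_e$, or contains $\overline x_{e'}$ for an edge $e'\ne e$ that has the same pigeon as $e$. Let $E_C$ be the set of edges that do not satisfy $C$. Thus $E_\bot=E$.

\begin{lemma}\label{lem:measure}
Let $r\ge2$ and let $R\subseteq E$ be such that $\mu(R)>r$. Then every resolution refutation contains a clause $C$ with $r/2<\mu(R\cap E_C)\le r$.
\end{lemma}

\begin{proof}
Let $C$ be the first clause with $\mu(R\cap E_C)>r/2$. It exists because $\bot$ has this property.

Suppose that $C$ is an axiom. If it is the cover axiom of $w$, or a conflict axiom for two edges at a pigeon $w$, then $w$ is isolated in $E_C$. If it is a conflict axiom for two edges at a hole, then their two pigeons have no other neighbour in $E_C$ and cannot both be matched. In all cases $\mu(R\cap E_C)\le2\le r$.

Otherwise $C$ is the resolvent of earlier clauses $C_0=B_0\vee x_e$ and $C_1=B_1\vee\overline x_e$. Consider a matching $M\subseteq E_C$. If $e\notin M$, then $M\subseteq E_{C_0}$. If $e\in M$, then no other edge of $M$ has the same pigeon as $e$, so $M\subseteq E_{C_1}$. By the choice of $C$, for $i=0,1$ there is a set $I_i\subseteq W$ of size at most $r/2$ that is not matchable in $R\cap E_{C_i}$. It follows that $I_0\cup I_1$ is not matchable in $R\cap E_C$, and so $\mu(R\cap E_C)\le r$.
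\end{proof}

\subsection{Random Edge Deletion}

From now on, $R$ is obtained from $E$ by deleting each edge independently with probability $q$, where $0<q<1$. For $F\subseteq E$, let
\[
\lambda(F)=\sum_{w\in W}q^{d_F(w)}
\]
be the expected number of vertices of $W$ that are isolated in $R\cap F$.

\begin{lemma}[Deletion lemma]\label{lem:deletion}
Let $r\ge2$ and $K\ge1$. Suppose that
\begin{enumerate}
\item[(a)] $\Pr[\mu(R)\le r]\le1/2$, and
\item[(b)] $\Pr[\mu(R\cap F)=s]\le\bigl(K(\lambda(F)+1)\bigr)^s/s!$ for all $F\subseteq E$ and all integers $2\le s\le r$.
\end{enumerate}
Then every resolution refutation has length at least $\frac14\exp\bigl(\frac{r}{22K}\bigr)$.
\end{lemma}

\begin{proof}
Fix $F\subseteq E$, and write $\lambda=\lambda(F)$ and $P=\Pr[r/2<\mu(R\cap F)\le r]$.

If $\lambda+1\le r/(4\ee K)$, then (b) and the inequality $s!\ge(s/\ee)^s$ give
\[
P\le\sum_{r/2<s\le r}\Bigl(\frac{r}{4s}\Bigr)^s\le\sum_{s>r/2}2^{-s}\le2\cdot2^{-r/2}.
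\]

If $\lambda+1>r/(4\ee K)$, let $X$ be one of the sets $W\cap U$ and $W\cap V$ that contributes at least half of the sum $\lambda$. No two vertices of $X$ share an edge, so they become isolated independently. Since $\mu(R\cap F)>r/2\ge1$ requires that none of them is isolated,
\[
P\le\prod_{w\in X}\bigl(1-q^{d_F(w)}\bigr)\le\exp(-\lambda/2)\le\sqrt{\ee}\,\exp\Bigl(-\frac{r}{8\ee K}\Bigr).
\]

As $8\ee<22$, in both cases $P\le2\exp(-r/(22K))$. Now take a refutation of length $L$. By (a) and Lemma~\ref{lem:measure}, with probability at least $1/2$ one of its clauses $C$ has $r/2<\mu(R\cap E_C)\le r$. The $L$ sets $E_C$ do not depend on $R$, so a union bound gives $1/2\le2L\exp(-r/(22K))$.
\end{proof}

\section{Lower Bounds for Weak FPHP Formulas over Expanders}\label{sec:fphp}

In this section $W=U$. All that we need is the following estimate.

\begin{lemma}\label{lem:fphp}
If $G$ is an $(r,\Delta,c)$-boundary expander, then conditions (a) and (b) of Lemma~\ref{lem:deletion} hold for $q=(3m)^{-1/c}$ and $K=(3m)^{(\Delta-c)/c}$.
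\end{lemma}

\subsection{Formal Statement of the FPHP Lower Bound}

\begin{theorem}\label{thm:fphp}
Let $r\ge2$ and $1\le\alpha\le m$, and let $G$ be an $\bigl(r,\Delta,(1-\frac{\log\alpha}{2\log m})\Delta\bigr)$-boundary expander. Then every resolution refutation of $\FPHP(G)$ has length at least $\frac14\exp\bigl(\frac{r}{66\alpha}\bigr)$.
\end{theorem}

\begin{proof}
Put $\varepsilon=\frac{\log\alpha}{2\log m}\le\frac12$. In Lemma~\ref{lem:fphp} we have $K=(3m)^{\varepsilon/(1-\varepsilon)}\le(3m)^{2\varepsilon}\le3\alpha$. Now apply Lemma~\ref{lem:deletion}.
\end{proof}

The main theorem of~\cite[Section~4.1]{dRNRS} assumes in addition that $8\le\alpha^3/\log\alpha=o(r/\log m)$, and gives the bound $\exp\bigl(\Omega\bigl(\frac{r\log^2\alpha}{\alpha\log^2m}\bigr)\bigr)$. It follows from Theorem~\ref{thm:fphp} because $\log\alpha\le\log m$.

\subsection{Counting Obstructions in an Expander}

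\begin{proof}[Proof of Lemma~\ref{lem:fphp}]
If $I$ is an obstruction in $H$, then $H$ has no edge $\{u,v\}$ with $u\in I$ and $v\in\partial I$. Indeed, by minimality we can match the pigeons of $I\setminus\{u\}$ in $H$. None of them is adjacent to $v$, so such an edge would extend this to a matching of $I$.

Let $b_F(I)$ be the number of edges of $F$ between $I$ and $\partial I$. For $I$ to be an obstruction in $R\cap F$, all of them must be deleted. Hence, for $1\le s\le r$,
\[
\Pr[\mu(R\cap F)=s]\le\sum_{I\subseteq U,\ |I|=s}q^{b_F(I)}.
\]
For $F=E$ we have $b_E(I)\ge cs$, so the sum is at most $m^sq^{cs}=3^{-s}$. Summing over $s\ge1$ proves~(a).

For general $F$ we have $b_F(I)\ge\sum_{u\in I}d_F(u)-(\Delta-c)s$ by~\eqref{eq:nonboundary}. Since $q^{-(\Delta-c)}=K$, the sum is at most
\[
K^s\sum_{|I|=s}\ \prod_{u\in I}q^{d_F(u)}\le\frac{(K\lambda(F))^s}{s!}
\]
by~\eqref{eq:sym}. This proves (b).
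\end{proof}

\section{Lower Bounds for Perfect Matching Formulas}\label{sec:pm}

For $\PM(G)$ an obstruction may consist of holes, and sets of holes need not expand. We therefore work with sparsity, which is symmetric in the two sides. In this section $W$ may be either $U$ or $U\cup V$.

\begin{lemma}\label{lem:sparse}
Let $G$ be $(r,k)$-sparse, and let every vertex of $W$ have degree at least $\delta>0$. Put $q=N^{-3/\delta}$ and $K=3N^{3k/\delta}\ln N$. If $K\le N$, then conditions (a) and (b) of Lemma~\ref{lem:deletion} hold.
\end{lemma}

We first derive the lower bounds and then prove the lemma in Section~\ref{sec:count}.

\subsection{Formal Statements of the Perfect Matching Lower Bounds}

\begin{theorem}\label{thm:sparse}
Let $G$ be $(r,k)$-sparse with $2\le r\le N$ and minimum degree at least $\delta>0$. Then every resolution refutation of $\PM(G)$ has length at least
\[
\frac14\exp\Bigl(\frac{r}{66\,N^{3k/\delta}\ln N}\Bigr).
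\]
The same bound holds for $\FPHP(G)$ if only the pigeons are required to have degree at least $\delta$.
\end{theorem}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:sparse}. If $K>N$, the bound is less than $1$. Otherwise combine Lemmas~\ref{lem:sparse} and~\ref{lem:deletion}.
\end{proof}

\begin{theorem}\label{thm:pm}
Let $r\ge2$, $2\le\alpha\le N$ and $\xi=\frac{\log\alpha}{64\log N}$. Let $G$ be an $(r,\Delta,(1-2\xi)\Delta)$-boundary expander in which every hole has degree at least $r/\xi$. Then every resolution refutation of $\PM(G)$ has length at least $\frac14\exp\bigl(\frac{r}{66\,\alpha^{1/4}\ln N}\bigr)$.
\end{theorem}

\begin{proof}
We have $\xi\le1/64$ and $r\le r/\xi\le m$, and all degrees are at least $\delta=\min\{(1-2\xi)\Delta,\,r/\xi\}$. Some two pigeons share a hole, and \eqref{eq:nonboundary} applied to this pair shows that $2\xi\Delta\ge1$.

Take a set $I$ of at most $s\le r$ pigeons and a set of at most $s$ holes. Of the edges between them, at most $s$ end in $\partial I$, and by~\eqref{eq:nonboundary} at most $2\xi\Delta s$ end elsewhere. So there are at most $4\xi\Delta s$ such edges, and trivially at most $rs$. Thus $G$ is $(r,k)$-sparse for $k=\min\{4\xi\Delta,r\}\le5\xi\delta$. Theorem~\ref{thm:sparse} applies with $N^{3k/\delta}\le N^{15\xi}\le\alpha^{1/4}$.
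\end{proof}

The main theorem of~\cite[Section~5.1]{dRNRS} has the hypotheses $\Delta\ge(\log N)/\xi^2$ and $\alpha^3/\log\alpha=o(r/\log N)$ in place of $r\ge2$ and $\alpha\le N$, and gives the bound $\exp\bigl(\Omega\bigl(\frac{r\log^2\alpha}{\alpha\log^2N}\bigr)\bigr)$. It follows from Theorem~\ref{thm:pm}. Indeed, $\alpha^3/\log\alpha\le r/\log N$ and $r\le\xi m$ together imply $r\ge2$ and $\alpha\le\alpha^3/\log^2\alpha\le m$. Moreover, since $\log\alpha\le\alpha^{3/4}$ and $\log\alpha\le\log N$,
\[
\frac{r}{\alpha^{1/4}\ln N}\ge\frac{r\log\alpha}{\alpha\log N}\ge\frac{r\log^2\alpha}{\alpha\log^2N}.
\]

The applications in~\cite{dRNRS}, to random graphs and to the explicit expanders of~\cite{GUV}, are deduced there from the two main theorems, so they carry over. Theorem~\ref{thm:sparse} also has direct applications. The first is Razborov's bound for bipartite graphs.

\begin{corollary}[\cite{Razb04}]\label{cor:dense}
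If $G$ has minimum degree $\delta\ge1$, then resolution needs length $\exp(\Omega(\delta/\log^2N))$ to refute $\PM(G)$.
\end{corollary}

\begin{proof}
Every graph is $(r,r)$-sparse. Take $r=k=\delta/\ln N$, so that $N^{3k/\delta}=\ee^3$. If $r<2$, the claim is trivial.
\end{proof}

\begin{corollary}\label{cor:random}
Let $m>n\ge\Delta$ and $G\sim\mathcal G(m,n,\Delta)$. The following hold asymptotically almost surely.
\begin{enumerate}
\item If $\Delta\ge\log^2m$, then resolution needs length $\exp(\Omega(n/\log^2m))$ to refute $\PM(G)$.
\item If $m=n^a$ and $\Delta\ge(16a/\varepsilon)^2$ for constants $a>1$ and $0<\varepsilon\le1$, then resolution needs length $\exp(\Omega(n^{1-\varepsilon}))$ to refute $\FPHP(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $1\le t\le\sqrt\Delta$, put $r=n/(tm^{1/t})$ and $k=\lceil3\Delta/t\rceil$, so that $3t\le k\le4\Delta/t$. Any $j$ given pigeon--hole pairs are all edges with probability at most $(\Delta/n)^j$. For an integer $1\le s\le r$, there are at most $m^{2s}$ ways to choose nonempty sets of at most $s$ pigeons and at most $s$ holes. Each choice spans $ks$ or more edges with probability at most
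\[
\binom{s^2}{ks}\Bigl(\frac\Delta n\Bigr)^{ks}\le\Bigl(\frac{\ee s\Delta}{kn}\Bigr)^{ks}\le m^{-ks/t}\le m^{-3s}.
\]
Hence $G$ is $(r,k)$-sparse except with probability $1/(m-1)$. We now apply Theorem~\ref{thm:sparse}.

For the first item, take $t=\log m$, so that $r=n/(2\log m)$. The degree of a hole is binomial with mean at least $\Delta$. By the Chernoff bound, all degrees are at least $\delta=\Delta/2$ except with probability $n\exp(-\Delta/8)=o(1)$. Then $N^{3k/\delta}\le N^{24/\log m}=O(1)$.

For the second item, take $t=16a/\varepsilon$ and $\delta=\Delta$. Then $r=\Omega(n^{1-\varepsilon/16})$ and $N^{3k/\delta}\le N^{12/t}=O(n^{12\varepsilon/16})$, so the exponent is $\Omega(n^{1-13\varepsilon/16}/\log n)$.
\end{proof}

\subsection{Counting Obstructions in a Sparse Graph}\label{sec:count}

We need one fact about obstructions. It is a consequence of the theorems of Hall~\cite{Hall} and Mendelsohn and Dulmage~\cite{MD}, and we include the usual alternating path proof.

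\begin{lemma}\label{lem:shape}
Let $I$ be an obstruction in $H\subseteq E$ with $|I|\ge2$. Then $I$ lies within one side of $G$, and we can choose for each $w\in I$ a neighbour $f(w)$ in $H$ so that $\Gamma_H(I)=f(I)$.
\end{lemma}

\begin{proof}
Take $w_0\in I$ and a matching $M\subseteq H$ that covers $I\setminus\{w_0\}$. It does not cover $w_0$. Let $S$ consist of $w_0$ and the endpoints of all $M$-alternating paths of even length in $H$ that start at $w_0$. Then $S$ lies within one side of $G$. Switching $M$ along such a path to $w$ gives a matching that gains $w_0$ and loses only $w$. Since $I$ is not matchable, $w\in I$. Hence $S\subseteq I$.

Every $y\in\Gamma_H(S)$ is covered by $M$, as otherwise an augmenting path from $w_0$ to $y$ would give a matching that covers $I$. By the definition of $S$, the partner of $y$ in $M$ lies in $S\setminus\{w_0\}$. So $|\Gamma_H(S)|<|S|$, which means that $S$ is not matchable, and $S=I$ by minimality. Let $f(w)$ be the partner of $w$ in $M$ for $w\ne w_0$. Let $f(w_0)$ be any neighbour of $w_0$ in $H$, which exists because $\{w_0\}$ is matchable.
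\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Write $T=3\ln N\ge1$. Then $q=\exp(-T/\delta)$ and $K=Tq^{-k}$, and each edge survives with probability $p=1-q\le T/\delta$.

Fix $F\subseteq E$ and $2\le s\le r$. Suppose that $\mu(R\cap F)=s$. By Lemma~\ref{lem:shape}, there are a set $I\subseteq W$ of size $s$ within one side of $G$, and a choice of a neighbour $f(w)$ in $F$ for each $w\in I$, such that
\begin{itemize}
\item the $s$ edges $\{w,f(w)\}$ survive, and
\item all edges of $F$ from $I$ to vertices outside $f(I)$ are deleted.
\end{itemize}
By sparsity, the second condition concerns at least $\sum_{w\in I}d_F(w)-ks$ edges. For fixed $I$ and $f$, both conditions therefore hold with probability at most $q^{-ks}\prod_{w\in I}pq^{d_F(w)}$. Given $I$, there are $\prod_{w\in I}d_F(w)$ choices of $f$. So by~\eqref{eq:sym},
\begin{equation}\label{eq:count}
\Pr[\mu(R\cap F)=s]\le\frac1{s!}\Bigl(q^{-k}\sum_{w\in W}a_w\Bigr)^s,
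\qquad\text{where } a_w=p\,d_F(w)\,q^{d_F(w)}.
\end{equation}
With $z=Td_F(w)/\delta$ we have $q^{d_F(w)}=\ee^{-z}$ and $a_w\le z\ee^{-z}$. As $z\ee^{-z}$ is decreasing for $z\ge1$,
\[
a_w\le
\begin{cases}
Tq^{d_F(w)}&\text{if } d_F(w)<\delta,\\
T\ee^{-T}=TN^{-3}&\text{if } d_F(w)\ge\delta.
\end{cases}
\]
Hence $q^{-k}\sum_wa_w\le K(\lambda(F)+N^{-2})$, and \eqref{eq:count} proves (b).

For $F=E$ only the second case occurs, so \eqref{eq:count} gives $\Pr[\mu(R)=s]\le(KN^{-2})^s\le N^{-s}$ for $2\le s\le r$. Also $\Pr[\mu(R)=1]\le Nq^\delta\le N^{-1}$. These probabilities sum to at most $1/(N-1)\le1/2$, which proves (a).
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have shown that one random deletion of edges gives the lower bounds of~\cite{dRNRS} for sparse graphs, as well as Razborov's bound for dense bipartite graphs.

Three problems discussed in~\cite{dRNRS} are not resolved by this argument. First, for expansion $(1-\varepsilon)\Delta$ with constant $\varepsilon$, Lemma~\ref{lem:fphp} loses a factor $(3m)^{\varepsilon/(1-\varepsilon)}$ in the exponent. This is affordable only when $m$ is at most a suitable power of $r$. Second, for complete bipartite graphs we match Razborov's bound but do not improve it. With arbitrarily many pigeons, the gap between $\exp(\Omega(n^{1/3}))$ and the upper bound $\exp(O(\sqrt{n\log n}))$ of~\cite{BP97} therefore remains. Third, Lemma~\ref{lem:measure} relies on proof lines being clauses, and we do not know a substitute that would give size lower bounds for polynomial calculus.

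\end{document}
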